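\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\def\bla#1{$(${\it #1\/{}}$)$}
\def\V{\mathbb{V}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\cV{\mathcal{V}}
\def\Z{\mathcal{Z}}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\e{\epsilon}
\def\k{\kappa}
\def\D{\nabla}
\def\id{\mathrm{id}}
\def\im{\mathrm{im}}
\def\hor{\mathfrak{hor}}
\def\ten{\mathfrak{ten}}
\def\pre{\mathfrak{der}}
\def\p{\mathfrak{p}}
\begin{document}
\title[Levi-Civita connections]{UNIQUENESS OF LEVI-CIVITA CONNECTIONS ON\\
FRAMED QUANTUM PRINCIPAL BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A necessary and sufficient condition is given, in terms of the structure
quantum group and the space of coordinate forms, for the Levi-Civita
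connection to be unique on every framed quantum principal bundle. For a
closed subgroup of $\mathrm{O}(n)$ with the ordinary flip, the condition is
the absence of reflections. For bundles described by operator algebras and a
faithful coordinate representation, it is proved that a regular connection is
determined by its antisymmetrized Hessian, whatever the braiding. Uniqueness
of the Levi-Civita connection is obtained for all involutive braidings, and
under a spectral condition which is shown to be sharp.
\end{abstract}
\maketitle

\section{Introduction}

A connection on a bundle of orthonormal frames is determined by its torsion.
This is why the Levi-Civita connection and its curvature are invariants of
the metric. Algebraically, the reason is that the first prolongation of the
orthogonal Lie algebra vanishes \cite{k}.

Frame structures on quantum principal bundles were introduced by Durdevi\'c
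in \cite{d}. They are built from a compact quantum group $G$ and a space $\V$
of coordinate forms, which carries a braiding $\tau$. The frame structure
itself is a torsion-free covariant derivative $\D$. It is called {\it regular}
if $\D$ is the only regular connection without torsion. Regularity is asserted
in \cite{d} for line bundles, and is said to hold when $\tau$ is sufficiently
well behaved, but no condition on $\tau$ is formulated. For classical $G$,
uniqueness among the connections compatible with the classical calculus on
$G$ is proved in \cite{d-frm}.

Later work on this problem mostly uses connections on bimodules \cite{bm}.
Uniqueness is known for classes of centred bimodules \cite{bgl,fmr}, and in
covariant settings on quantum groups and irreducible quantum flag manifolds
\cite{bmu,bgko}. To our knowledge, the most general result is due to Mesland
and Rennie \cite{mr1,mr2}. It assumes that a certain linear map on central
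$3$-tensors is injective, and this has to be checked for each quantum space.
The aim of the present paper is to decide regularity from $G$ and $\V$, with
no symmetry or commutativity assumption on the base.

The material is arranged as follows. In Section~2 we fix the notation and
introduce a first prolongation with coefficients in a module over the Hopf
algebra of $G$.

In Section~3 we prove that all frame structures relative to $\V$ are regular
if and only if this prolongation vanishes for every simple module
(Theorem~\ref{thm:crit}). This answers the question in the generality of
\cite{d}, where bundles are arbitrary *-algebras. For classical groups with
the ordinary flip the criterion becomes explicit (Theorem~\ref{thm:refl}).
It holds for $\mathrm{SO}(n)$ and fails for $\mathrm{O}(n)$.

Section~4 deals with bundles whose algebras are formally real, as are all
*-subalgebras of C*-algebras. We assume that $G$ acts faithfully on $\V$.
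For every $G$ and every $\tau$, a regular connection is then determined by the
$\tau$-antisymmetric part of its Hessian, which classically is the torsion.
In particular, every frame structure with $\tau^2=I$ is regular
(Theorem~\ref{thm:hess}).

In Section~5 we pass to braidings having positive spectrum on the relations
of the exterior algebra (Theorem~\ref{thm:spec}). For classical $G$ and
formally real bundles this condition alone implies regularity. For general
$G$ we must also exclude one kind of composition factor of $\V$. We know no
example of such a factor, but we have not proved that none exists.

Section~6 contains counterexamples inside C*-algebras, which show that no
negative eigenvalue can be admitted in the spectral condition. We also show
that the injectivity hypothesis of Mesland and Rennie is automatic whenever
the braiding fixes the symmetric tensors.

\section{Frame Structures And Cocycles}

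Let $G$ be a compact matrix quantum group \cite{w1}, with Hopf *-algebra $\A$,
counit $\e$ and antipode $\k$. We write $a^{(1)}\otimes a^{(2)}$ for the
coproduct and $x^{(0)}\otimes x^{(1)}$ for right coactions. Repeated indices
are summed.

A {\it crossed module} (or Yetter--Drinfeld module) is a right $\A$-comodule
with a right $\A$-module structure $\circ$ such that
$$(x\circ a)^{(0)}\otimes(x\circ a)^{(1)}=
(x^{(0)}\circ a^{(2)})\otimes\k(a^{(1)})x^{(1)}a^{(3)}.$$
Tensor products carry the diagonal action and coaction. A
{\it crossed *-module} has in addition an antilinear involution, compatible
with the coaction and satisfying $(x\circ a)^*=x^*\circ\k(a)^*$. These are the
left-invariant parts of bicovariant *-bimodules \cite{w2}. The braiding and
its inverse are
$$\tau(\eta\otimes\theta)=\theta^{(0)}\otimes\eta\circ\theta^{(1)},\qquad
\tau^{-1}(\theta\otimes\eta)=\eta\circ\k^{-1}(\theta^{(1)})\otimes\theta^{(0)}.$$
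With $\dagger(\eta\otimes\theta)=\theta^*\otimes\eta^*$, these formulas give
\begin{equation}\label{dag}
\dagger\,\tau\,\dagger=\tau^{-1}.
\end{equation}

We fix a finite-dimensional crossed *-module $\V$, with basis
$\theta_1,\dots,\theta_n$ and coaction $\theta_i\mapsto\theta_j\otimes u_{ji}$.
It is called {\it faithful} if the $u_{ij}$ generate $\A$. Let
$$S=\im(I+\tau)\subseteq\V\otimes\V,$$
and let $\V^\wedge$ be the quotient of the tensor algebra $\V^\otimes$ by the
ideal generated by $S$.

Let $P=(\B,i,F)$ be a quantum principal $G$-bundle. Thus $\B$ is a unital
*-algebra with a free coaction $F$, and $\cV$ denotes the fixed-point
subalgebra. The rule $\vartheta b=b^{(0)}(\vartheta\circ b^{(1)})$ defines
graded comodule algebras
$$\ten_P=\B\otimes\V^\otimes,\qquad\hor_P=\B\otimes\V^\wedge,$$
which agree in degrees $0$ and $1$. The product also identifies $\ten_P$ with
$\V^\otimes\otimes\B$. The braiding extends to a $\B$-bimodule automorphism of
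$\ten_P^2$, and
\begin{equation}\label{tau}
\tau(\theta\varphi)=\varphi^{(0)}(\theta\circ\varphi^{(1)})
\qquad(\theta\in\V,\ \varphi\in\ten^1_P).
\end{equation}
In the graded *-algebra $\hor_P$ we have
\begin{equation}\label{com}
\vartheta\varphi=(-1)^{\partial\vartheta\partial\varphi}
\varphi^{(0)}(\vartheta\circ\varphi^{(1)})
\qquad(\vartheta\in\V^\wedge,\ \varphi\in\hor_P).
\end{equation}
By \eqref{com}, every covariant derivation $E\colon\B\to\hor^1_P$ extends to
an antiderivation vanishing on $\V$, through $E(b\vartheta)=E(b)\vartheta$.

A {\it frame structure} \cite{d} is a covariant hermitian antiderivation $\D$
of $\hor_P$, of degree one, such that $\D(\V)=0$, $\D^2(\cV)=0$ and
\begin{equation}\label{compl}
\hor_P^1=\B\,\D(\cV),\qquad\mbox{or equivalently}\qquad\hor_P^1=\D(\cV)\,\B.
\end{equation}
In \cite{d} the $\theta_i$ are required to lift covariantly along the map
$\B\otimes\cV\to\hor^1_P$, $b\otimes f\mapsto b\D(f)$. This follows from
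\eqref{compl}, since comodules are completely reducible. The algebra
$\Omega_M$ of invariant elements of $\hor_P$ is generated by $\cV$ and
$\D(\cV)$ \cite[Lemma~2]{d}.

Let $\pre(P)$ be the set of covariant hermitian antiderivations $D$ of degree
one which agree with $\D$ on $\Omega_M$. They are the covariant derivatives of
the regular connections \cite{d}. The {\it torsion} of $D$ is its restriction
to $\V$. The frame structure is {\it regular} if $\D$ is the only element of
$\pre(P)$ with zero torsion. Equivalently, every element of $\pre(P)$ is
determined by its torsion.

\begin{defn}
The Hessian of $D\in\pre(P)$ is the map $H_D\colon\cV\to\ten_P^2$ given by
$H_D(f)=D(b_i)\theta_i$, where $\D(f)=b_i\theta_i$.
\end{defn}

Since $D\D(f)=0$, the image of $H_D(f)$ in $\hor_P^2$ equals $-b_iD(\theta_i)$.
It depends only on the torsion of $D$.

The map $\B\otimes_{\cV}\B\to\B\otimes\A$, $q\otimes b\mapsto qF(b)$, is
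bijective \cite{d-hg}. Let $a^{[1]}\otimes a^{[2]}$ be the preimage of
$1\otimes a$. This element commutes with $\cV$. It depends covariantly on $a$,
for the adjoint coaction $a\mapsto a^{(2)}\otimes\k(a^{(1)})a^{(3)}$, and
satisfies the standard identities
\begin{equation}\label{transl}
\begin{gathered}
a^{[1]}a^{[2]}=\e(a)1,\qquad b^{(0)}b^{(1)[1]}\otimes b^{(1)[2]}=1\otimes b,\\
(ac)^{[1]}\otimes(ac)^{[2]}=c^{[1]}a^{[1]}\otimes a^{[2]}c^{[2]}.
\end{gathered}
\end{equation}
The commutant $\Z$ of $\cV$ in $\B$ is a crossed module under the
Miyashita--Ulbrich action $z\circ a=a^{[1]}za^{[2]}$, see \cite{dt}. As $\V$
commutes with $\cV$, the commutant of $\cV$ in $\ten_P$ is
$\V^\otimes\otimes\Z$. Its elements satisfy
\begin{equation}\label{MU}
\varphi b=b^{(0)}(\varphi\circ b^{(1)}),\qquad
a^{[1]}\varphi a^{[2]}=\varphi\circ a.
\end{equation}

A {\it cocycle} is a linear map $\chi$ from $\A$ to a right $\A$-module such
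that
$$\chi(ab)=\chi(a)\circ b+\e(a)\chi(b).$$
It follows that $\chi(1)=0$ and
\begin{equation}\label{anti}
\chi\k(a)=-\chi(a^{(1)})\circ\k(a^{(2)}),\qquad
\chi\k^{-1}(a)=-\chi(a^{(2)})\circ\k^{-1}(a^{(1)}).
\end{equation}
A cocycle vanishing on generators of $\A$ is zero. A cocycle with values in a
crossed module is {\it covariant} if it is a comodule map for the adjoint
coaction on $\A$.

\begin{defn}
Let $N$ be a right $\A$-module. For a cocycle $\chi\colon\A\to\V\otimes N$ we
write $\chi(a)=\theta_k\otimes\chi_k(a)$ and
$$c_\chi(\theta)=\theta^{(0)}\otimes\chi(\theta^{(1)})\in\V\otimes\V\otimes N.$$
The {\it first prolongation} $\p(\V,N)$ is the space of cocycles with
$c_\chi(\V)\subseteq S\otimes N$.
\end{defn}

For a classical group, with $\circ$ trivial and $N=\C$ the trivial module,
this is the usual first prolongation of the complexified Lie algebra. Part
\bla{i} of the next lemma is, up to a sign, the description of differences of
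connections from \cite{d3,d}.

\begin{lem}\label{lem:diff}
Let $D,D'\in\pre(P)$, $E=D'-D$ and $\chi(a)=a^{[1]}E(a^{[2]})$.

\bla{i} The map $\chi$ is a covariant cocycle with values in $\V\otimes\Z$.
It vanishes only if $D=D'$.

\bla{ii} If $D$ and $D'$ have the same torsion, then $\chi\in\p(\V,\Z)$.

\bla{iii} If $(I-\tau)H_D=(I-\tau)H_{D'}$, then $\tau c_\chi=c_\chi$.
\end{lem}

\begin{proof}
The map $E$ is covariant and $\cV$-bilinear. So $\chi$ is well defined and
covariant, and its values commute with $\cV$. The Leibniz rule, \eqref{transl}
and \eqref{MU} give the cocycle identity and $E(b)=b^{(0)}\chi(b^{(1)})$ for
$b\in\B$. As $\B$ and $\Omega_M$ generate $\hor_P$, this proves \bla{i}.

Write $\D(f)=\theta_iq_i=q_i^{(0)}(\theta_i\circ q_i^{(1)})$. This form is
invariant, so in $\ten^2_P$ we have
$$0=\theta_i^{(0)}q_i^{(0)}\chi(\theta_i^{(1)}q_i^{(1)})
=c_\chi(\theta_i)q_i+\theta_iE(q_i).$$
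By \eqref{tau} and the covariance of $E$,
$$H_{D'}(f)-H_D(f)=E(q_i^{(0)})(\theta_i\circ q_i^{(1)})
=\tau\bigl(\theta_iE(q_i)\bigr)=-\tau c_\chi(\theta_i)q_i.$$
Consider the right $\B$-linear map $\theta q\mapsto\tau c_\chi(\theta)q$. In
case \bla{ii} it sends $\D(\cV)$ into $S\otimes\B$, and in case \bla{iii} into
$\ker(I-\tau)$. By \eqref{compl} it sends all of $\hor^1_P$ into the same
space. Both spaces are invariant under $\tau^{-1}$, and the claims follow.
\end{proof}

\section{A Criterion For Regularity}

By Lemma~\ref{lem:diff}, a second Levi-Civita connection gives a nonzero
element of a prolongation. We now show that every nonzero element of a
prolongation leads to a non-regular frame structure.

\begin{thm}\label{thm:crit}
For any $G$ and $\V$ the following conditions are equivalent.

\bla{i} Every frame structure relative to $\V$, on every quantum principal
$G$-bundle, is regular.

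\bla{ii} $\p(\V,N)=0$ for every right $\A$-module $N$.

\bla{iii} $\p(\V,N)=0$ for every simple right $\A$-module $N$.
\end{thm}

\begin{proof}
Clearly \bla{ii} implies \bla{iii}, and it implies \bla{i} by
Lemma~\ref{lem:diff}. Let $0\neq\chi\in\p(\V,N)$. We show that \bla{iii} and
\bla{i} both fail.

Let $N'$ be the submodule generated by the $\chi_k(a)$, with $a$ in a finite
generating set of $\A$. Then $\chi$ takes values in $\V\otimes N'$. The module
$N'$ is nonzero and finitely generated, so it has a simple quotient. The
projection of $\chi$ to this quotient is nonzero. Hence \bla{iii} fails.

{\it The bundle.} Let $\N=N\otimes\A$, with the coaction on the second factor
and the bimodule structure
$$a(y\otimes b)c=y\circ\k^{-1}(a^{(1)})\otimes a^{(2)}bc.$$
We abbreviate $y\otimes1$ to $y$. With the conjugate covariant bimodule
$\bar\N$ we form the comodule *-algebra $\A\oplus\N\oplus\bar\N$, in which
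$\N\oplus\bar\N$ is an ideal of square zero. Let $\M$ be the algebra of
$2n\times2n$ matrices with the involution $m^*=J\bar m^tJ$, where
$J=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$, and with the
trivial coaction. Put
$$\B=\M\otimes(\A\oplus\N\oplus\bar\N).$$
The coaction is free because $\B$ contains $\A$.

{\it The frame structure.} The invariant elements of $\V\A=\A\V$ are the forms
$\omega(\theta)=\theta^{(0)}\k(\theta^{(1)})$. They make up a *-invariant
space, in which we choose a basis with $\omega_k^*=-\omega_k$. The matrix
units $m_k=e_{k,n+k}$, for $1\le k\le n$, are hermitian and have zero
products. So $\xi=m_k\omega_k$ is invariant, $\xi^*=-\xi$ and $\xi^2=0$.
Therefore
$$\D(\varphi)=\xi\varphi-(-1)^{\partial\varphi}\varphi\xi$$
is a covariant hermitian antiderivation of square zero. It vanishes on $\V$ by
\eqref{com}. For each fixed $k\le n$, it maps the $k$-th diagonal matrix unit
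to $-m_k\omega_k$ (no summation). Since $\M$ is simple, the $\M$-bimodule
$\D(\M)\M$ contains every $\omega_k$. Now \eqref{compl} follows from
$\theta=\omega(\theta^{(0)})\theta^{(1)}$. Thus $\D$ is a frame structure.

{\it A second connection.} We have
$a\,\omega(\theta)=\omega\bigl(\theta\circ\k^{-1}(a^{(1)})\bigr)a^{(2)}$, as
both sides equal
$\bigl(\theta^{(0)}\circ\k^{-1}(a^{(2)})\bigr)a^{(1)}\k(\theta^{(1)})$. So the
injective map $j\colon\V\otimes N\to\Omega^1_M$ given by
$j(\theta\otimes y)=y\,\omega(\theta)$ satisfies
$$a\,j(x)=j\bigl(x\circ\k^{-1}(a^{(1)})\bigr)a^{(2)}.$$
Together with the cocycle identity, this shows that
$$E(a)=j\chi\k^{-1}(a^{(1)})\,a^{(2)}$$
is a covariant derivation of $\A$. It is nonzero, because
$E(a^{(1)})\k(a^{(2)})=j\chi\k^{-1}(a)$. Its values are annihilated on both
sides by $\N\oplus\bar\N$. We may therefore extend it by zero on this ideal,
and $\M$-linearly to $\B$. The result is a covariant derivation with
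$E(\cV)=0$. We extend it to $\hor_P$ with $E(\V)=0$.

If $c_\chi(\theta)=\eta_r\otimes\zeta_r\otimes y_r$, then
$$E\omega(\theta)=-\theta^{(0)}\,j\chi(\theta^{(2)})\,\k(\theta^{(1)})
=-y_r\,(\eta_r\zeta_r)^{(0)}\k\bigl((\eta_r\zeta_r)^{(1)}\bigr).$$
This is zero because $c_\chi(\theta)\in S\otimes N$. So $E(\xi)=0$, and $E$
vanishes on $\Omega_M$. The antiderivation $E^*={*}E{*}$ is also covariant and
vanishes on $\Omega_M$ and $\V$. Hence $\D+E+E^*$ and $\D+i(E-E^*)$ are
torsion-free elements of $\pre(P)$, and at least one of them differs from
$\D$.
\end{proof}

\begin{thm}\label{thm:refl}
Let $G$ be a compact Lie group and $\theta\circ a=\e(a)\theta$ on $\V$. All
frame structures relative to $\V$ are regular if and only if $u(x)-I$ has rank
at least two for every $x\neq1$ in $G$. Equivalently, $\V$ is faithful and $G$
contains no reflection.
\end{thm}

\begin{proof}
Here $S$ consists of the symmetric tensors. The simple $\A$-modules are the
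characters $\C_x$, with $x$ in the complexification $G_\C$. Let $x\neq1$. For
a cocycle with values in $\V\otimes\C_x$, the equality $\chi(ab)=\chi(ba)$
reads
$$\chi(a)\bigl(b(x)-b(1)\bigr)=\chi(b)\bigl(a(x)-a(1)\bigr).$$
So the cocycles are the maps $\chi(a)=\bigl(a(x)-a(1)\bigr)\eta$ with
$\eta\in\V$, and $c_\chi(\theta)=(u(x)-I)\theta\otimes\eta$. Thus
$\p(\V,\C_x)\neq0$ exactly when $u(x)-I$ has rank at most one. By
Theorem~\ref{thm:crit} the condition is necessary.

Assume that it holds. Then $\V$ is faithful, and
$G_\C\subseteq\mathrm{O}(n,\C)$ in a real orthonormal basis. A complex
orthogonal transformation $x$ with $x-I$ of rank one is a reflection, so it
has order two. Elements of finite order in $G_\C$ are conjugate to elements of
$G$. Hence $\p(\V,\C_x)=0$ for all $x\neq1$. For $\chi\in\p(\V,\C_1)$, the
numbers $\chi_k(u_{ji})$ are symmetric in $k,j$, and antisymmetric in $j,i$ by
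\eqref{anti}. They vanish, as in the classical proof.
\end{proof}

\section{Formally Real Bundles}

The algebras built in Section~3 are far from being algebras of operators. We
say that a bundle is {\it formally real} if $\sum b_k^*b_k=0$ in $\B$ implies
that all $b_k$ vanish. This holds if $\B$ is a *-subalgebra of a C*-algebra,
or if it has a faithful positive functional.

By \cite{w1} there is a character $\nu$ of $\A$ such that
$$\k^2(a)=\nu\k(a^{(1)})\,a^{(2)}\,\nu(a^{(3)}),\qquad
\overline{\nu(a^*)}=\nu\k(a),$$
and such that $\Phi(x)=x^{(0)}\nu(x^{(1)})$ is a positive invertible operator
on each finite-dimensional comodule, for any invariant scalar product. On a
crossed module, put $K(x)=x^{(0)}\circ\k^{-2}(x^{(1)})$. The crossed module
axiom gives
\begin{align*}
K(x\circ a)&=K(x)\circ\k^{-2}(a),&
K(x)^{(0)}\otimes K(x)^{(1)}&=K(x^{(0)})\otimes\k^{-2}(x^{(1)}),\\
\Phi(x\circ a)&=\Phi(x)\circ\k^{2}(a),&
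\Phi(x)^{(0)}\otimes\Phi(x)^{(1)}&=\Phi(x^{(0)})\otimes\k^{2}(x^{(1)}).
\end{align*}
Hence
$$\Theta(x)=\Phi K(x)=\Phi(x^{(0)})\circ x^{(1)}$$
is an endomorphism of crossed modules. It is the usual ribbon transformation.
For its relation to the Miyashita--Ulbrich action see \cite{s}, and for the
modular theory of braided-commutative algebras see \cite{et}. We need only the
following elementary fact.

\begin{lem}\label{lem:pos}
If $P$ is formally real, then $-1$ is not an eigenvalue of $\Theta$ on $\Z$.
\end{lem}

\begin{proof}
Otherwise the eigenspace contains a nonzero finite-dimensional subcomodule.
Choose a basis of it with $F(z_i)=z_j\otimes v_{ji}$, such that $v$ is unitary
and $\Phi$ is diagonal. Then $\Phi(z_j)\circ v_{ji}=-z_i$. Acting by $v_{ki}^*$
gives $\Phi(z_k)=-z_i\circ v_{ki}^*$. By \eqref{MU},
$$z_k^*\Phi(z_k)=-z_k^*(z_i\circ v_{ki}^*)=-z_iz_i^*.$$
Since $\Phi$ is positive, all $z_i$ vanish, which is a contradiction.
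\end{proof}

Let $W$ be a finite-dimensional crossed *-module. In this discussion and the
next lemma, $\theta_i$, $u$, $\tau$ and $c_\chi$ refer to $W$. We take the
$\theta_i$ hermitian, so that $u_{ij}^*=u_{ij}$. Let $g$ be the Gram matrix of
an invariant scalar product, and $h=\bar g=g^t$. Invariance is equivalent to
either of the conjugate identities
\begin{equation}\label{g}
g\,\k(u)=u^tg,\qquad h\,\k^{-1}(u)=u^th.
\end{equation}
The matrix $\Phi=\nu(u)$ satisfies $\bar\Phi=\Phi^{-1}$ and
$\k^{-1}(u)=\Phi\k(u)\Phi^{-1}$. So $g'=\overline{g\Phi^{-1}}$ is again
positive and invariant, and $g''=g$. Replacing $g$ by $g+g'$, we assume from
now on that
\begin{equation}\label{stand}
h^{-1}g=\Phi.
\end{equation}

In the classical argument the three indices of the difference tensor are
rotated three times, and the tensor returns with the opposite sign. In our
setting the full rotation is the operator $\Theta$. Rotations of this kind are
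familiar from planar algebras \cite{j}.

\begin{lem}\label{lem:rot}
Let $L$ be a crossed module and $\chi\colon\A\to W\otimes L$ a covariant
cocycle with $\tau c_\chi=c_\chi$. Then
$\Theta\chi_k(u_{ji})=-\chi_k(u_{ji})$ for all $i,j,k$.
\end{lem}

\begin{proof}
We have $c_\chi(\theta_i)=\theta_p\otimes\theta_m\otimes\chi_m(u_{pi})$. The
equality $\tau^{-1}c_\chi=c_\chi$ says that
$$\theta_m\circ\k^{-1}(u_{lp})\otimes\chi_m(u_{pi})
=\theta_k\otimes\chi_l(u_{ki})$$
for all $l,i$. On the other hand, \eqref{anti} gives
$$\chi\k^{-1}(u_{ji})=-\theta_m\circ\k^{-1}(u_{lp})\otimes
\chi_m(u_{pi})\circ\k^{-1}(u_{jl}).$$
Therefore
$$\chi_k\k^{-1}(u_{ji})=-\chi_l(u_{ki})\circ\k^{-1}(u_{jl}).$$
Put $w_{abc}=g_{ak}g_{bj}\chi_k(u_{jc})$. Set $i=b$ in the last equality and
multiply it by $g_{ak}h_{cj}$. By \eqref{g} and \eqref{stand} it becomes
$$w_{abc}=-w_{rab}\circ(\Phi u)_{rc}.$$
Applying this three times we obtain
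\begin{equation}\label{three}
w_{abc}=-w_{pqr}\circ\bigl[(\Phi u)_{pa}(\Phi u)_{qb}(\Phi u)_{rc}\bigr].
\end{equation}

Since $\chi$ is covariant, the coaction of $L$ sends $\chi_k(u_{jc})$ to
$$\chi_l(u_{mr})\otimes\k(u_{kl})\k(u_{jm})u_{rc}.$$
By \eqref{g} it sends $w_{abc}$ to $w_{pqr}\otimes u_{pa}u_{qb}u_{rc}$. As
$\nu$ is multiplicative, the right side of \eqref{three} equals
$-\Theta(w_{abc})$.
\end{proof}

\begin{thm}\label{thm:hess}
Let $\V$ be faithful and $P$ a formally real framed bundle. Then each
$D\in\pre(P)$ is determined by $(I-\tau)H_D$. If $\tau^2=I$, the frame
structure is regular.
\end{thm}

\begin{proof}
Let $(I-\tau)H_D=(I-\tau)H_{D'}$. The cocycle of Lemma~\ref{lem:diff}
satisfies $\tau c_\chi=c_\chi$. By Lemmas~\ref{lem:rot} and~\ref{lem:pos} it
vanishes on the $u_{ji}$. Hence $\chi=0$ and $D=D'$.

If $D$ and $D'$ have the same torsion, then $H_{D'}-H_D$ takes values in
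$\B\otimes S$. For $\tau^2=I$ this space is annihilated by $I-\tau$, so the
first statement applies.
\end{proof}

\section{Braidings Of Positive Type}

If $\tau^2\neq I$, the projection of a tensor to $\V^\wedge$ carries less
information than its $\tau$-antisymmetric part. We now give a spectral
condition under which the torsion still suffices.

\begin{defn}
The braiding of $\V$ is {\it of positive type} if all eigenvalues of its
restriction to $S$ lie in $(0,\infty)$.
\end{defn}

In other words, the spectrum of $\tau$ lies in $\{-1\}\cup(0,\infty)$, with no
nontrivial Jordan block at $-1$. We denote by $p$ the minimal polynomial of
$\tau$ on $S$, so that $(I+\tau)p(\tau)=0$.

\begin{lem}\label{lem:sub}
Let $\tau$ be of positive type and $U\subseteq\V$ a crossed submodule. Then
$S\cap(\V\otimes U)$ and $S\cap(U\otimes\V)$ are contained in $U\otimes U$.
\end{lem}

\begin{proof}
The braiding interchanges the two summands of
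$$(\V\otimes U+U\otimes\V)/(U\otimes U)=(\V/U\otimes U)\oplus(U\otimes\V/U).$$
An element of one summand which is annihilated by $p(\tau)$ is therefore
annihilated by $p(-\tau)$ as well. Since $p(X)$ and $p(-X)$ are coprime, it is
zero.
\end{proof}

A {\it real factor} of $\V$ is a simple crossed module $W=U'/U$, where
$U\subset U'$ are *-invariant crossed submodules of $\V$. It inherits the
involution. Until the end of the next lemma we use the notation of \eqref{g}
and \eqref{stand} for $W$. We also regard $g$ as the functional
$\theta_i\otimes\theta_j\mapsto g_{ij}$, and write
$\theta_m\circ a=\mu_{ml}(a)\theta_l$.

Let $W^\vee$ be the dual crossed module for which the evaluation
$W^\vee\otimes W\to\C$ is a morphism. In the dual basis its structure is
$$e_k\mapsto e_l\otimes\k(u_{kl}),\qquad e_l\circ a=\mu_{ml}\k^{-1}(a)\,e_m.$$
It is simple, so $\Theta$ acts on it as a scalar $t$, which we call the
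{\it twist} of $W$. Part \bla{ii} below adapts Wigner's argument with central
characters \cite{bw}.

\begin{lem}\label{lem:twist}
\bla{i} We have $g\tau^{-1}=tg$ and $|t|=1$.

\bla{ii} Let $L$ be a crossed module and $\chi\colon\A\to W\otimes L$ a
covariant cocycle with $(g\otimes\id)c_\chi=0$. Then
$\Theta\chi_k(a)=t\chi_k(a)$ for all $k$ and $a$.
\end{lem}

\begin{proof}
In coordinates, the equality $\Phi K=t$ on $W^\vee$ reads
\begin{equation}\label{trace}
\mu_{ml}\k^{-2}(u_{pl})=t\,\Phi_{pm}.
\end{equation}
Using \eqref{g} and \eqref{stand} we find
$$g\tau^{-1}(\theta_j\otimes\theta_i)=g_{lk}\,\mu_{il}\k^{-1}(u_{kj})
=h_{jp}\,\mu_{il}\k^{-2}(u_{pl})=t\,g_{ji}.$$
As $g$ is hermitian, \eqref{dag} gives $g\tau=\bar tg$. This proves \bla{i}.

The space $\C\oplus(W\otimes L)$ is a crossed module, with $1$ invariant and
$1\circ a=\e(a)+\chi(a)$. Tensor it on the left with $W^\vee$, and pass to the
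quotient defined by the evaluation $W^\vee\otimes W\otimes L\to L$. We get a
crossed module $Q$, equal to $W^\vee\oplus L$ as a comodule. It contains $L$
as a submodule, and $a\in\A$ acts on $e_l$ by
$$e_l\mapsto e_l\circ a+y_l(a),\qquad
y_l(a)=\mu_{ml}\k^{-1}(a^{(1)})\,\chi_m(a^{(2)}).$$
By \eqref{trace} and $\k^{-1}(u)\Phi=h^{-1}u^tg$, the $L$-component of
$K(e_k)$ is
$$y_l\k^{-1}(u_{kl})=t\,\Phi_{pm}\,\chi_m\k^{-1}(u_{kp})
=t\,(h^{-1})_{ki}\,(g\otimes\id)c_\chi(\theta_i)=0.$$
So the kernel of $\Theta-t$ in $Q$ contains $W^\vee$. Being a submodule, it
contains all $y_l(a)$, and with them
$\chi_k(a)=\mu_{lk}(a^{(1)})y_l(a^{(2)})$.
\end{proof}

If $\tau$ is of positive type, its spectrum is real, so every real factor has
twist $\pm1$. In this case we call a real factor $W$ {\it exceptional} if its
twist is $1$ and $\tau^2\neq I$ on $W\otimes W$.

\begin{thm}\label{thm:spec}
Let $\V$ be faithful, with a braiding of positive type.

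\bla{i} If $\V$ has no real factor, every frame structure relative to $\V$ is
regular.

\bla{ii} If $\V$ has no exceptional factor, every frame structure relative to
$\V$ on a formally real bundle is regular.

\bla{iii} If $G$ is a classical compact Lie group, there is no exceptional
factor. So the conclusion of \bla{ii} holds without further assumptions.
\end{thm}

\begin{proof}
Take a maximal chain of *-invariant crossed submodules of $\V$. If one of its
quotients is not simple, it equals $Q\oplus Q^*$ for any of its simple
submodules $Q$. So the chain refines to a composition series
$0=V_0\subset\dots\subset V_r=\V$ in which each $W_i=V_i/V_{i-1}$ is either a
real factor or the conjugate of a neighbouring quotient. Let $C_i\subseteq\A$
be the span of the matrix elements of $W_i$. As a comodule $\V$ is the sum of
the $W_i$, so the $C_i$ generate $\A$.

Let $0\neq\chi\in\p(\V,N)$, and let $s$ be minimal with
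$\chi(\A)\subseteq V_s\otimes N$. The induced cocycle
$\chi'\colon\A\to W_s\otimes N$ is nonzero. We claim that
\begin{equation}\label{others}
\chi'(C_i)=0\qquad\mbox{for }i\neq s.
\end{equation}
Let $V'$ be a subcomodule complementary to $V_s$. Then $c_\chi(V')$ lies in
$\bigl(S\cap(V'\otimes V_s)\bigr)\otimes N$, which is zero by
Lemma~\ref{lem:sub}. This proves \eqref{others} for $i>s$. The same lemma
gives $c_\chi(V_{s-1})\subseteq V_{s-1}\otimes V_{s-1}\otimes N$, which proves
it for $i<s$.

It follows that $\chi'(C_s)\neq0$. If $W_s$ were the conjugate of some $W_i$
with $i\neq s$, then $C_s=C_i^*=\k(C_i)$, and \eqref{anti} would give
$\chi'(C_s)=0$. So $W=W_s$ is a real factor. In view of Lemma~\ref{lem:diff},
this proves \bla{i}.

For \bla{ii}, let $N=\Z$ and let $\chi$ come from two different elements of
$\pre(P)$ with the same torsion. Then $\chi'$ is covariant. Projecting
$c_\chi(V_s)$ to $W\otimes W\otimes\Z$ we get $p(\tau)c_{\chi'}=0$. Recall that
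$p(-1)\neq0$. If $\tau^2=I$ on $W\otimes W$, then $\tau c_{\chi'}=c_{\chi'}$,
and Lemma~\ref{lem:rot} applies. Otherwise the twist is $-1$. Then
$g\,p(\tau)=p(-1)g$, so $(g\otimes\id)c_{\chi'}=0$, and Lemma~\ref{lem:twist}
applies. In both cases $\Theta=-1$ on the spaces $\chi'_k(C_s)$. They vanish
by Lemma~\ref{lem:pos}, which contradicts $\chi'(C_s)\neq0$.

For \bla{iii}, let $W$ be a real factor. For $x\in G_\C$ let $W_x$ consist of
the vectors with $\theta\circ a=a(x)\theta$ for all $a$. The group $G_\C$ acts
on $W$ through the coaction, and $yW_x=W_{yxy^{-1}}$. The sum of the $W_x$ is
thus a nonzero crossed submodule, so $W=\bigoplus W_x$. For $\eta\in W_x$ we
have $\tau(\eta\otimes\theta)=x\theta\otimes\eta$. Hence $\tau$ permutes the
nonzero spaces $W_x\otimes W_y$, and fixes only those with $x=y$.

On the sum over a cycle of length $m$, the operator $\tau$ is conjugate to
$e^{2\pi i/m}\tau$. Its spectrum is real, so $m\le2$. If $m=2$, it is
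annihilated by both $(X+1)p(X)$ and $(X-1)p(-X)$. Their greatest common
divisor divides $X^2-1$, so $\tau^2=I$ on this sum.

It remains to consider $W_x\otimes W_x$. For $\theta\in W_x$, the
$W_y$-component of $\Theta(\theta)=\theta^{(0)}\circ\theta^{(1)}$ is that of
$y\theta\in W_{yxy^{-1}}$. It vanishes unless $y=x$, so
$\Theta(\theta)=x\theta$. But $\Theta$ is a scalar $\lambda$ on $W$. Thus
$\tau$ is $\lambda$ times the flip on each $W_x\otimes W_x$, and in particular
$\lambda$ is real. The involution permutes the $W_x$, so \eqref{dag} gives
$|\lambda|=1$. Hence $\tau^2=I$ on all of $W\otimes W$.
\end{proof}

\section{Examples $\&$ Concluding Remarks}

\subsection{Negative Eigenvalues}

Let $G=\mathrm{U}(1)$ and $\A=\C[U,U^{-1}]$. Fix a matrix
$\Lambda\in\mathrm{GL}_m(\R)$ with $\Lambda\neq I$, and put
$\V=\C^m\oplus\C\psi\oplus\C\psi^*$. The vectors $\eta\in\C^m$ are invariant,
with the usual conjugation and $\eta\circ U=\Lambda\eta$. The vector $\psi$
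has coaction $\psi\otimes U$, and $\psi\circ U=\psi$. Then $\V$ is faithful,
$$\tau(\eta\otimes\psi)=\psi\otimes\Lambda\eta,\qquad
\tau(\eta\otimes\psi^*)=\psi^*\otimes\Lambda^{-1}\eta,$$
and $\tau$ is the flip on the remaining products of basis vectors.

\begin{pro}\label{pro:ex}
There is a non-regular frame structure relative to $\V$ for which $\B$ is a
*-subalgebra of a C*-algebra and $\cV$ is commutative.
\end{pro}

\begin{proof}
Let $\cV$ be the group algebra of the discrete group $\R^m\times\mathbb{Z}$,
with unitary generators $e(\eta)$, $\eta\in\R^m$, and $Y$. Let $\B$ be its
crossed product by $\mathbb{Z}$, defined by
$$e(\eta)U=Ue(\Lambda\eta),\qquad YU=iUY,\qquad F(U)=U\otimes U.$$
It embeds in the reduced C*-crossed product. The formulas
$\D_0e(\eta)=ie(\eta)\eta$ and $\D_0(Y)=\D_0(U)=0$ respect the relations. They
define a covariant hermitian antiderivation with $\D_0(\V)=0$ and $\D_0^2=0$.

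The invariant form $\xi=U^{-1}\psi-U\psi^*$ satisfies $\xi^*=-\xi$, $\xi^2=0$
and $\D_0(\xi)=0$. So $\D=\D_0+[\xi,\cdot\,]$, with the graded commutator, is
covariant and hermitian, has square zero and vanishes on $\V$. We have
$$\D(Y^{\pm1})Y^{\mp1}=(1\pm i)U^{-1}\psi-(1\mp i)U\psi^*.$$
Hence $\D(\cV)\B$ contains $\psi$ and $\psi^*$. Considering $\D e(\eta)$, we
see that it contains $\C^m$ too. Thus $\D$ is a frame structure.

Choose $\eta\in\R^m$ with $\Lambda\eta\neq\eta$. The graded commutator
$E=[i\eta,\cdot\,]$ is covariant and hermitian. By \eqref{com} it vanishes on
$\V$ and on $\Omega_M$. But $E(U)=iU(\Lambda\eta-\eta)\neq0$, so $\D+E$ is a
second torsion-free element of $\pre(P)$.
\end{proof}

For $m=1$ and $\Lambda=r^2$, with $1\neq r>0$, the spectrum of $\tau$ on $S$
is $\{1,\pm r,\pm r^{-1}\}$. For a unipotent Jordan block it is $\{1,-1\}$. By
\eqref{dag}, a real eigenvalue on $S$ always occurs together with its inverse.
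So Theorem~\ref{thm:spec}\bla{iii} fails as soon as any one negative number
and its inverse are added to the interval $(0,\infty)$.

\subsection{Non-Involutive Braidings Of Positive Type}

Suppose that $G$ has a central circle subgroup which fixes no nonzero vector
of $\V$. Its weight spaces are crossed submodules, and the involution reverses
the weights. So there is no real factor, and Theorem~\ref{thm:spec}\bla{i}
applies whenever $\V$ is faithful and $\tau$ is of positive type. This is the
setting of hermitian geometry, and the proof of \bla{i} is related to the
uniqueness of Chern connections \cite{bm}. That proof uses only that $p(X)$
and $p(-X)$ are coprime. In this form it covers all the line bundles of
\cite{d}, where the eigenvalues on $S$ are $1,\lambda,\lambda^{-1}$ with
$\lambda\neq-1$ real.

For an example of another kind, recall that the braiding of the $4D_+$
calculus on $\mathrm{SU}_q(2)$, $0<q<1$, is diagonalizable with eigenvalues
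$1$ and $-q^{\pm2}$ \cite{ks}. Tensor its space of left-invariant forms with
the odd line of $\mathbb{Z}_2$, whose braiding is $-1$. The result is a
faithful crossed *-module over $\mathrm{SO}_q(3)\times\mathbb{Z}_2$, with a
braiding of positive type. Since $1$ is not an eigenvalue, there is no
exceptional factor, and Theorem~\ref{thm:spec}\bla{ii} applies.

We do not know whether exceptional factors exist for some non-classical $G$.
This is the only case of positive type on formally real bundles which
Theorem~\ref{thm:spec} leaves open.

\subsection{Bimodule Connections}

The argument of Section~4 also works without a structure group. We recall the
setting of \cite[Section~2]{mr2}. A Hermitian differential structure includes
a bimodule $\Omega$ of one-forms with an involution $\dagger$ and a positive
definite right inner product. It has a finite frame $\omega_j$, so that
$x=\omega_j\langle\omega_j,x\rangle$ for $x\in\Omega$. It also includes a
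bimodule projection $\Psi$ of $\Omega\otimes\Omega$, whose image plays the
role of the symmetric tensors. Tensor products are taken over the base
algebra, and $(x,y)=\langle x^\dagger,y\rangle$ is a balanced bimodule pairing
on each tensor power. A $3$-tensor defines two maps from $\Omega$ to
$\Omega\otimes\Omega$ by
$$\overrightarrow{\alpha}(x\otimes y\otimes z)(w)=x\otimes y\,(z,w),\qquad
\overleftarrow{\alpha}(x\otimes y\otimes z)(w)=(w,x)\,y\otimes z.$$
Let $\sigma$ be a bimodule automorphism of $\Omega\otimes\Omega$ with
$\dagger\sigma=\sigma^{-1}\dagger$. Mesland and Rennie prove that there is at
most one Hermitian torsion-free $\sigma$-$\dagger$-bimodule connection,
provided that $\overrightarrow{\alpha}+\sigma^{-1}\overleftarrow{\alpha}$ is
injective on the central elements of $\im(\Psi\otimes1)\cap\im(1\otimes\Psi)$.
See \cite[Section~5]{mr1} and \cite[Section~2.3]{mr2}.

\begin{pro}
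If $\sigma\Psi=\Psi$, this injectivity condition is satisfied. In particular,
for $\sigma=2\Psi-1$ every Hermitian differential structure has at most one
Hermitian torsion-free $\sigma$-$\dagger$-bimodule connection.
\end{pro}

\begin{proof}
Let $T$ be in the kernel. The values of $\overleftarrow{\alpha}(T)$ lie in
$\im(\Psi)$, so $\overleftarrow{\alpha}(T)=-\overrightarrow{\alpha}(T)$. The
frame identity gives
$$T=\omega_j\otimes\overleftarrow{\alpha}(T)(\omega_j^\dagger)
=-\omega_j\otimes\overrightarrow{\alpha}(T)(\omega_j^\dagger).$$
Substituting this equality into itself twice, we get
$T=-\omega_J\,(T,\omega_J^\dagger)$, where $\omega_J$ runs over the frame
$\omega_i\otimes\omega_j\otimes\omega_k$ of $\Omega^{\otimes3}$. Since $T$ is
central,
$$\langle T,T\rangle=-\langle T,\omega_J\rangle(T,\omega_J^\dagger)
=-\bigl(T,\langle T,\omega_J\rangle\omega_J^\dagger\bigr)
=-(T,T^\dagger)=-\langle T^\dagger,T^\dagger\rangle.$$
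By positivity, $T=0$.
\end{proof}

\end{document}
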